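# Cyclic stack inertia of moduli spaces of curves, Galois action from a Kummer equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of B. Collas and S. Maugeais: up to conjugation, the absolute Galois group of $\mathbb Q$ acts on the cyclic stack inertia of $\mathcal M_{g,[m]}$ by the cyclotomic character. The proof applies a field automorphism to the equation $w^n=f$ of a single curve. It needs no hypothesis on étale factorization.

## 1. Introduction

Grothendieck's *Esquisse d'un programme* [Gr] proposes to understand $G_{\mathbb Q}=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ by means of the moduli of curves. Let $\mathcal M=\mathcal M_{g,[m]}$ be the $\mathbb Q$-stack of smooth proper curves of genus $g$ with $m$ unordered marked points, where $2g-2+m>0$. For a base point $b$ there is an exact sequence [Od]

$$
1\longrightarrow \pi_1^{geom}(\mathcal M,b)\longrightarrow \pi_1(\mathcal M,b)\stackrel{p}{\longrightarrow} G_{\mathbb Q}\longrightarrow 1,
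$$

whose kernel is the profinite completion of the mapping class group $\Gamma=\Gamma_{g,[m]}$. A rational or tangential base point provides a section of $p$, and $G_{\mathbb Q}$ acts on the kernel by conjugation through this section.

### 1.1. Inertia groups, cyclotomic conjugation

Let $\chi$ be the cyclotomic character. An element $\sigma\in G_{\mathbb Q}$ sends a Dehn twist, which generates an inertia group at infinity, to a conjugate of its $\chi(\sigma)$-th power; see H. Nakamura [Na]. One can ask whether the same holds for the *stack inertia elements*, which are those induced by automorphisms of marked curves (B. Noohi [No], P. Lochak and M. Vaquié [LV]).

Collas proved this for elements of prime order in genus $0$ and $1$ [C0, C1]. Collas and Maugeais then treated every genus and order, for automorphisms *without étale factorization*, meaning that the point stabilizers generate the cyclic group [CM1, Théorèmes A and 5.4]. Their proof rests on a description of the irreducible components of special loci. They later removed the hypothesis by degenerating to stable curves and comparing tangential Galois actions [CM2]. We prove the general statement directly.

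**Theorem A.** *Let $\alpha\in\pi_1^{geom}(\mathcal M,b)$ be a stack inertia element, let $\sigma\in G_{\mathbb Q}$, and let $s\in\pi_1(\mathcal M,b)$ be any lift of $\sigma$. There exists $\rho\in\pi_1^{geom}(\mathcal M,b)$ such that*

$$
s\,\alpha\,s^{-1}=\rho\,\alpha^{\chi(\sigma)}\rho^{-1}.
$$

*In particular, for every rational or tangential base point, $G_{\mathbb Q}$ acts on every cyclic stack inertia group by $\chi(\sigma)$-conjugation.*

By Nielsen realization [Ke], this covers all elements of finite order of $\Gamma$.

### 1.2. Kummer equations and topological type

A curve with an automorphism $\gamma$ of order $n$ has an equation $w^n=f$ over its quotient, with $\gamma$ multiplying $w$ by $e^{2\pi i/n}$. The conjugate curve is $w^n=f^\sigma$. On it, $\gamma^\sigma=\delta^{\chi(\sigma)}$, where $\delta$ again multiplies $w$ by $e^{2\pi i/n}$. The zeros and poles of $f$ and $f^\sigma$ have the same orders, and this forces $\delta$ to be topologically conjugate to $\gamma$. Theorem A follows.

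Section 2 expresses field automorphisms and homeomorphisms as étale paths. Section 3 proves the topological conjugacy, and Section 4 concludes. The Hurwitz stacks, descent of covers, generic points and degenerations of [CM1, CM2] are not needed, and no result of those papers is used in the proof. Apart from textbook facts on curves and surfaces, we use only the presentation of $\mathcal M_{\mathbb C}$ as a quotient of Teichmüller space.

The ingredients are classical; our contribution is the direct route through them.

- Proposition 3.2 is J. Nielsen's classification of periodic maps [Ni], with marked points. We prove it in full by the usual normal form method; compare A. Edmonds [Ed] and F. Catanese [Ca, §2].
- The functoriality in Lemma 2.1 also appears in [CM2, §3.1], and Kummer equations are used in [CM1, §3] to describe Hurwitz data.
- The computation of Section 4 is a global form of M. Fried's branch cycle argument [Fr]. It regards the group as $\mu_n$ rather than $\mathbb Z/n$, as in the cyclotomic inertia stack of [AGV, §3].

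## 2. Étale paths, field automorphisms, mapping class group

We fix notation, then construct the two paths whose composite will be the required lift of $\sigma$.

### 2.1. Paths, stack inertia

Fix $\overline{\mathbb Q}\subset\mathbb C$. A geometric point $x$ of $\mathcal M$ is a marked curve $(C,D)$ over an algebraically closed field $\Omega\supset\overline{\mathbb Q}$. For a finite étale cover $W\to\mathcal M$, let $F_x(W)$ be the set of sections of $W\times_{\mathcal M,x}\operatorname{Spec}\Omega\to\operatorname{Spec}\Omega$. A *path* from $x$ to $x'$ is an isomorphism of functors $F_x\to F_{x'}$, and $\pi_1(\mathcal M,x)=\mathrm{Aut}(F_x)$.

For a number field $K$, the set $F_x(\mathcal M_K)=\mathrm{Hom}(K,\overline{\mathbb Q})$ does not depend on $x$. A path $\lambda$ acts on these sets by composition with a unique element $p(\lambda)\in G_{\mathbb Q}$. The map $p$ is multiplicative, and on loops it is the projection of Section 1. We call $\lambda$ *geometric* if $p(\lambda)=1$; these are the paths of $\mathcal M_{\overline{\mathbb Q}}$.

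Automorphisms of $x$ act on $F_x$, which gives a homomorphism

$$
\omega_x\colon\mathrm{Aut}(C,D)\longrightarrow\pi_1^{geom}(\mathcal M,x).
$$

The *stack inertia elements* of $\pi_1^{geom}(\mathcal M,b)$ are the elements $\lambda\,\omega_x(\gamma)\lambda^{-1}$, with $\lambda$ a geometric path from $x$ to $b$.

### 2.2. Two sources of paths

Let $x=(C,D)$ be a complex point and let $\gamma\in\mathrm{Aut}(x)$. For $\sigma\in\mathrm{Aut}(\mathbb C)$, a superscript $\sigma$ denotes base change along $\sigma$, which applies $\sigma$ to the coefficients of all equations. Thus $x^\sigma=x\circ\operatorname{Spec}\sigma$.

**Lemma 2.1.** *There is a path $t$ from $x$ to $x^\sigma$ such that $p(t)=\sigma|_{\overline{\mathbb Q}}$ and $t\,\omega_x(\gamma)\,t^{-1}=\omega_{x^\sigma}(\gamma^\sigma)$.*

*Proof.* Let $t\colon F_x(W)\to F_{x^\sigma}(W)$ be the base change of sections, $z\mapsto z^\sigma$. It is bijective and natural in $W$. Functoriality of base change gives $(\gamma z)^\sigma=\gamma^\sigma z^\sigma$. On $\mathrm{Hom}(K,\overline{\mathbb Q})$, the map $t$ is $\iota\mapsto\sigma\circ\iota$. ∎

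Recall that $\mathcal M_{\mathbb C}^{an}=[\mathcal T/\Gamma]$, where the Teichmüller space $\mathcal T$ is contractible [Od]. The fibre of $\mathcal T$ over $x$ is the set $T_x$ of isotopy classes of orientation-preserving homeomorphisms from a reference marked surface to $(C,D)$. The group $\Gamma$ acts on $T_x$ by precomposition, and $\mathrm{Aut}(x)$ acts by postcomposition.

**Lemma 2.2.** *Let $\gamma'$ be an automorphism of a complex point $x'=(C',D')$. Suppose that an orientation-preserving homeomorphism $h\colon(C',D')\to(C,D)$ satisfies $h\gamma'=\gamma h$. Then there is a geometric path $q$ from $x'$ to $x$ such that $q\,\omega_{x'}(\gamma')\,q^{-1}=\omega_x(\gamma)$.*

*Proof.* Since $\mathcal T$ is simply connected, a finite étale cover $W$ pulls back to $\mathcal T\times E_W$, for a finite $\Gamma$-set $E_W$ natural in $W$. Hence

$$
F_x(W)=T_x\times^{\Gamma}E_W,\qquad \omega_x(\gamma)[\mu,e]=[\gamma\mu,e],
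$$

and likewise for $x'$. The formula $q[\mu,e]=[h\mu,e]$ defines a path satisfying the stated relation. For $W=\mathcal M_K$ we have $E_W=\mathrm{Hom}(K,\overline{\mathbb Q})$ with trivial $\Gamma$-action, so $p(q)=1$. ∎

## 3. Cyclic covers, monodromy, topological type

This section supplies the homeomorphism required by Lemma 2.2. All homeomorphisms preserve orientation.

### 3.1. Monodromy, a normal form

Let $Y$ be a closed connected oriented surface and let $B\subset Y$ be a finite set, possibly empty. For $y\in B$, let $c_y\in H_1(Y\setminus B,\mathbb Z)$ be the class of a small positive loop around $y$.

**Lemma 3.1.** *Let $\varphi,\varphi'\colon H_1(Y\setminus B,\mathbb Z)\to\mathbb Z/n$ be surjective homomorphisms that agree on every $c_y$. Then $\varphi'=\varphi\circ u_*$ for a homeomorphism $u$ of $Y$ fixing $B$ pointwise.*

*Proof.* Let $r$ be the genus of $Y$. Choose a closed disc $\Delta$ containing $B$ in its interior, and a standard system of simple closed curves $a_1,b_1,\dots,a_r,b_r$ outside $\Delta$. These curves and the $c_y$ generate $H_1(Y\setminus B,\mathbb Z)$. If $r=0$, then $\varphi=\varphi'$, so assume $r\geq1$.

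Homeomorphisms fixing $B$ pointwise fix every $c_y$. It therefore suffices to show that, by composing any surjective $\varphi$ with such homeomorphisms, we can bring

$$
v=\big(\varphi(a_1),\varphi(b_1),\dots,\varphi(a_r),\varphi(b_r)\big)
$$

to $(1,0,\dots,0)$. We use two moves.

(a) Every element of $\mathrm{Sp}_{2r}(\mathbb Z)$ is induced by a homeomorphism of $Y$ [FM, Theorem 6.4], which after an isotopy is the identity on $\Delta$. Since $H_1(Y\setminus\Delta)=H_1(Y)$, we may transform $v$ by any integral symplectic matrix. Such matrices bring an integer vector with greatest common divisor $d$ to $(d,0,\dots,0)$. To see this, run Euclid's algorithm first with $\mathrm{SL}_2(\mathbb Z)$ on each pair $(a_i,b_i)$, to clear the $b$-coordinates. Then run it with $A\in\mathrm{GL}_r(\mathbb Z)$ on the $a$-coordinates, letting ${}^tA^{-1}$ act on the $b$-coordinates.

(b) For $y\in B$, push a parallel copy of $a_1$ across $y$ to obtain a simple closed curve of class $a_1\pm c_y$. The Dehn twist about a curve $c$ acts on homology by $z\mapsto z+(c\cdot z)c$, and $c_y$ has zero intersection with every class. So the twists about $a_1$ and about the new curve fix all our generators except $b_1$, to which they add $a_1$ and $a_1\pm c_y$ respectively. Using their powers, we may add to $b_1$ any integer combination of $a_1$ and the $c_y$.

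Lift $v$ to an integer vector and use (a) to reach $v=(d,0,\dots,0)$. By surjectivity, some combination of $a_1$ and the $c_y$ now has value $1$. By (b) we reach $v=(d,1,0,\dots,0)$, and by (a) again we reach $v=(1,0,\dots,0)$. ∎

### 3.2. Marked curves with an automorphism

Let $\gamma$ be an automorphism of order $n$ of a complex marked curve $(C,D)$. Put $Y=C/\langle\gamma\rangle$ and let $B_0$ be the image of $D$ in $Y$. Choose a finite set $B\subset Y$ containing $B_0$ and the branch points.

Over $Y\setminus B$, the curve $C$ is a principal $\mathbb Z/n$-cover. Its monodromy $\varphi\colon H_1(Y\setminus B,\mathbb Z)\to\mathbb Z/n$ is defined by the rule that the lift of a loop $c$ starting at $P$ ends at $\gamma^{\varphi(c)}P$. It is surjective because $C$ is connected. Let $(C',D',\gamma')$ be a second such triple, with the same $n$ and with primed notation.

**Proposition 3.2 (Nielsen).** *Suppose that $Y'$ and $Y$ have the same genus, and that a bijection $\beta\colon B'\to B$ satisfies $\beta(B_0')=B_0$ and $\varphi(c_{\beta(y)})=\varphi'(c_y)$ for all $y\in B'$. Then there is a homeomorphism $h\colon(C',D')\to(C,D)$ with $h\gamma'=\gamma h$.*

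*Proof.* Extend $\beta$ to a homeomorphism $u\colon Y'\to Y$. By Lemma 3.1 we may arrange that $\varphi\circ u_*=\varphi'$. A principal $\mathbb Z/n$-cover is determined by its monodromy, so $u$ lifts to an equivariant homeomorphism $h$ between the covers of $Y'\setminus B'$ and $Y\setminus B$. The missing points of $C'$ and $C$ are the ends of these surfaces, so $h$ extends to them. Finally, $D'$ and $D$ are stable under $\gamma'$ and $\gamma$, so they are the full preimages of $B_0'$ and $B_0$. Hence $h(D')=D$. ∎

## 4. Galois action on stack inertia, complements

We now compare a curve with its conjugate, and obtain a lift of $\sigma$ that acts on the given automorphism with no conjugating factor.

### 4.1. Kummer equation and action

**Theorem 4.1.** *Let $\gamma$ be an automorphism of a complex point $x=(C,D)$ of $\mathcal M$. Every $\sigma\in G_{\mathbb Q}$ has a lift $s_x\in\pi_1(\mathcal M,x)$ such that*

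$$
s_x\,\omega_x(\gamma)\,s_x^{-1}=\omega_x(\gamma)^{\chi(\sigma)}.
$$

*Proof.* Extend $\sigma$ to an automorphism of $\mathbb C$. Let $n$ be the order of $\gamma$, and put $\zeta=e^{2\pi i/n}$ and $Y=C/\langle\gamma\rangle$. By Kummer theory, $\mathbb C(C)=\mathbb C(Y)(w)$ for a nonzero function $w$ with $w\circ\gamma=\zeta w$ and $f=w^n\in\mathbb C(Y)$. Let $B$ consist of the zeros and poles of $f$ and the image of $D$. Over $Y\setminus B$ we then have

$$
C:\ w^n=f(y),\qquad \gamma(y,w)=(y,\zeta w).
$$

Continuing $f^{1/n}$ around $y\in B$ multiplies it by $\zeta^{\operatorname{ord}_y f}$. So the monodromy of $(C,\gamma)$ satisfies $\varphi(c_y)=\operatorname{ord}_y f \bmod n$.

Now apply $\sigma$. Over $Y^\sigma\setminus B^\sigma$ we obtain

$$
C^\sigma:\ w^n=f^\sigma(y),\qquad \gamma^\sigma(y,w)=(y,\zeta^{\chi(\sigma)}w).
$$

As $\chi(\sigma)$ is invertible modulo $n$, some power $\delta\in\mathrm{Aut}(x^\sigma)$ of $\gamma^\sigma$ is given by $\delta(y,w)=(y,\zeta w)$, and

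$$
\gamma^\sigma=\delta^{\chi(\sigma)}.
$$

Base change along $\sigma$ preserves genera and orders of vanishing. So $Y^\sigma$ has the same genus as $Y$, and the monodromy $\varphi'$ of $(C^\sigma,\delta)$ satisfies

$$
\varphi'(c_{y^\sigma})=\operatorname{ord}_{y^\sigma}f^\sigma=\operatorname{ord}_yf=\varphi(c_y)\quad\text{in }\mathbb Z/n .
$$

The bijection $y^\sigma\mapsto y$ also carries the image of $D^\sigma$ to that of $D$. Proposition 3.2 therefore gives a homeomorphism $h\colon(C^\sigma,D^\sigma)\to(C,D)$ with $h\delta=\gamma h$.

Let $q$ be the geometric path attached to $h$ by Lemma 2.2, let $t$ be the path of Lemma 2.1, and put $s_x=qt$. Then $p(s_x)=\sigma$, and

$$
s_x\,\omega_x(\gamma)\,s_x^{-1}
=q\,\omega_{x^\sigma}(\gamma^\sigma)\,q^{-1}
=q\,\omega_{x^\sigma}(\delta)^{\chi(\sigma)}\,q^{-1}
=\omega_x(\gamma)^{\chi(\sigma)}. \qquad ∎
$$

*Proof of Theorem A.* Write $\alpha=\lambda\,\omega_x(\gamma)\lambda^{-1}$ with $\lambda$ geometric. The pair $(x,\gamma)$ is defined over an algebraically closed field of finite transcendence degree over $\overline{\mathbb Q}$, and this field embeds in $\mathbb C$ over $\overline{\mathbb Q}$. An extension of algebraically closed fields changes neither $F_x$ nor $\omega_x(\gamma)$, so we may assume that $x$ is a complex point.

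By Theorem 4.1, the element $s_0=\lambda s_x\lambda^{-1}$ lifts $\sigma$ and satisfies $s_0\alpha s_0^{-1}=\alpha^{\chi(\sigma)}$. Then $\rho=ss_0^{-1}$ lies in $\ker p$ and has the required property. The same $\rho$ serves for every element of $\langle\alpha\rangle$. ∎

### 4.2. Étale factorization, profinite torsion

**Remark 4.2.**

i) In [CM1] the exponent $\chi(\sigma)$ is read at the ramification points. This determines it only modulo the order of the subgroup generated by their stabilizers, which explains the hypothesis on étale factorization. The function $w$ carries a faithful character of the whole group $\langle\gamma\rangle$, even when the action is free.

ii) The conclusion of Theorem A depends only on the conjugacy class of $\alpha$. In [CM1, §5.2], a separate cohomological argument shows that every element of prime order of $\pi_1^{geom}(\mathcal M_{2,[m]})$ is conjugate to a stack inertia element. Combined with that argument, which we leave unchanged, Theorem A gives the complementary Théorème B of [CM1].
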